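# A short proof of completeness for flat coalgebraic fixpoint logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröder and Venema proved that the Kozen–Park axiomatization of a flat coalgebraic fixpoint logic is complete over finite models, provided that the fixpoint schemes are admissible and the modal rules are one-step complete. We give a short, self-contained proof of this theorem in full generality. It rests on two observations. First, a Boolean endomorphism of the Lindenbaum algebra can be pushed under one layer of modalities; this shows that fixpoints are approximated by their finite iterates. Second, a finite model can be obtained by closing a finite chain of finite subalgebras into a cycle.

## 1. Introduction

A flat fixpoint logic extends a modal logic by connectives $\sharp_\gamma(\vec\varphi)=\mu x.\gamma(\vec\varphi,x)$, where $\gamma$ ranges over a fixed set of fixpoint-free schemes. Examples are CTL, ATL, the logic of common knowledge, and their graded and probabilistic relatives.

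**Previous results.** Building on Santocanale [13], Santocanale and Venema [14] proved Kozen–Park completeness over Kripke frames for untied schemes. Schröder and Venema [16, 17] proved it for admissible schemes over an arbitrary set functor. The theorem of [17] is the one proved here, and I know of no other proof at that level of generality.

Enqvist [5] gave a direct model construction for untied schemes over Kripke frames with converse. It does not cover general coalgebras or general admissible schemes. Completeness is also known for the full modal $\mu$-calculus (Walukiewicz [19], recently reconstructed by Tamura [18]) and for several coalgebraic $\mu$-calculi [6]. These theorems do not provide derivations inside a given flat fragment.

The proof in [17] has five stages:

1. Pass to a cut-free complete set of monotone rules, using a result of [3].
2. Construct one-point extensions of algebras, using Bekić's theorem, and deduce a rigidity lemma.
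3. Use rigidity and Boolean variable elimination to show that uniform schemes are finitary $\mathcal O$-adjoints.
4. Apply the closure and constructiveness theorems for finitary $\mathcal O$-adjoints from [13].
5. Introduce timed-out formulas, build a model from maximal sets of them, and prove it finite using well-quasi-orders.

**What is new.** The contribution is the proof. Stages 1–4 are replaced by an induction on derivations (Lemma 2) and two short computations (Lemmas 3 and 4). Stage 5 is replaced by an explicit layered model, which is finite by construction. We need no cut-free rules, $\mathcal O$-adjoints, normal forms, annotated formulas or well-quasi-orders. Beyond elementary Boolean algebra, including the existence of ultrafilters, we use only the Knaster–Tarski theorem.

**Borrowed ideas.** The plan of first approximating fixpoints and then building a model comes from [13, 14, 17]. Our Lemmas 2 and 3 take over the roles of rigidity and $\mathcal O$-adjointness there. Lemma 1 is the standard use of one-step completeness [12, 15]. Treating one modal layer as a functorial construction on Boolean algebras is familiar from the step-by-step description of free modal algebras [2, 7]. Using a join of atoms as an induction invariant goes back to Kozen and Parikh [10], and gluing acyclic pieces into a finite model to Emerson and Halpern [4].

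## 2. The theorem

**Syntax.** Fix a set $\Lambda$ of modalities of finite arity. Propositional atoms are nullary modalities. A *scheme* is built from a variable $x$ and parameters $p_1,p_2,\dots$ using Boolean connectives and modalities. A scheme is

- *positive* if every occurrence of $x$ is under an even number of negations;
- *guarded* if every occurrence of $x$ is under a modality;
- *uniform of depth $k$* if every occurrence of $x$ is under exactly $k$ modalities.

The *admissible* schemes are generated from the positive uniform schemes by disjunction, conjunction with a scheme not containing $x$, and substitution $\alpha(\beta)$ of one admissible scheme for $x$ in another. They are all positive.

Fix a set $\Gamma$ of guarded admissible schemes. *Formulas* are built using Boolean connectives (including $\bot$), modalities, and connectives $\sharp_\gamma(\vec\varphi)$ for $\gamma\in\Gamma$, with one argument for each parameter of $\gamma$.

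**Semantics.** Fix a functor $T:\mathsf{Set}\to\mathsf{Set}$. Each $n$-ary $\heartsuit\in\Lambda$ is interpreted by monotone maps $[\![\heartsuit]\!]_X:(\mathcal PX)^n\to\mathcal P(TX)$ that are natural:
$$[\![\heartsuit]\!]_X(f^{-1}\vec Y)=(Tf)^{-1}[\![\heartsuit]\!]_{X'}(\vec Y)\qquad\text{for }f:X\to X'.$$
In a coalgebra $\xi:X\to TX$, modalities act on subsets of $X$ by $\heartsuit\vec Y=\xi^{-1}[\![\heartsuit]\!]_X(\vec Y)$. The truth set $[\![\varphi]\!]\subseteq X$ is defined using these operations and the Boolean ones, with $[\![\sharp_\gamma(\vec\varphi)]\!]$ the least fixpoint of $Y\mapsto\gamma([\![\vec\varphi]\!],Y)$.

**One-step rules.** Let $V$ be an infinite set of propositional variables. A *clause* is a finite disjunction of expressions $\heartsuit\vec v$ and $\neg\heartsuit\vec v$ in which no variable is repeated. A *one-step rule* $\rho/\chi$ has a propositional formula $\rho$ as premise and a clause $\chi$ as conclusion.

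Under a valuation $\tau:V\to\mathcal PX$, a propositional formula denotes a subset of $X$, and a clause denotes a subset of $TX$. Either is said to *hold* if it denotes the whole set. A rule is *one-step sound* if its conclusion holds whenever its premise does.

A set $\mathcal R$ of rules is *one-step complete* if the following is true for all $X$ and $\tau$. Every clause that holds under $\tau$ follows propositionally from conclusions of instances of rules in $\mathcal R$ whose premises hold under $\tau$. Here instances are obtained by substituting propositional formulas for variables.

**The proof system** consists of propositional tautologies, modus ponens, the rules of $\mathcal R$ with formulas substituted for variables, and the Kozen–Park axiom and rule [9]:
$$\gamma(\vec\varphi,\sharp_\gamma\vec\varphi)\to\sharp_\gamma\vec\varphi,
\qquad\qquad
\frac{\gamma(\vec\varphi,\psi)\to\psi}{\sharp_\gamma\vec\varphi\to\psi}.$$
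A formula is *consistent* if its negation is not provable.

> **Theorem** (Schröder–Venema [17]). If $\mathcal R$ is one-step complete, then every consistent formula is true at some state of a finite $T$-coalgebra.

The setting of [17] also requires $\Lambda$ to be countable, schemes to be positive in their parameters, and rules to be one-step sound. The proof below does not use these assumptions.

## 3. Preliminaries

Let $A$ be the Boolean algebra of formulas modulo provable equivalence. We write $\varphi$ for its class $[\varphi]$ unless the distinction matters. "Subalgebra" and "endomorphism" always refer to the Boolean structure only. For a finite subalgebra $C$ and $c\in C$, let $\hat c\subseteq\operatorname{At}C$ be the set of atoms of $C$ below $c$.

**Lemma 1.** *Let $C$ be a finite subalgebra of $A$. Let $\psi$ be a consistent conjunction of formulas $\heartsuit(\varphi_1,\dots,\varphi_n)$ and negations of such formulas, with all arguments in $C$. Then some $t\in T(\operatorname{At}C)$ lies in $[\![\heartsuit]\!](\hat\varphi_1,\dots,\hat\varphi_n)$ for each unnegated conjunct, and outside it for each negated conjunct.*

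*Proof.* Up to propositional equivalence, write $\neg\psi$ as $\chi\sigma$, where $\chi$ is a clause and the substitution $\sigma$ takes its values in $C$. Put $\tau(v)=\widehat{\sigma(v)}$. If there is no such $t$, then $\chi$ holds under $\tau$. So $\chi$ follows propositionally from conclusions of rule instances whose premises $\rho$ hold under $\tau$. Each such $\rho\sigma$ equals $1$ in $C$, and so is provable. Applying the rules proves $\chi\sigma$, contradicting the consistency of $\psi$. ∎

If $\vec\varphi\le\vec\varphi\,'$ componentwise, Lemma 1 and the monotonicity of $[\![\heartsuit]\!]$ show that $\heartsuit\vec\varphi\wedge\neg\heartsuit\vec\varphi\,'$ is inconsistent. Hence the modalities are well-defined monotone operations on $A$. Moreover, $A$ *validates* $\mathcal R$: an assignment $V\to A$ that gives the premise of a rule the value $1$ also gives its conclusion the value $1$.

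When discussing a fixpoint formula $e=\sharp_\gamma(\vec\varphi)$, we suppress the parameters. Thus we write $\delta(x)$ for $\delta(\vec\varphi,x)$ whenever $\delta$ is a subscheme of $\gamma$. We call these finitely many expressions, including $\gamma$ itself, the *parts* of $e$. By the Kozen–Park axiom and rule, $e$ is the least prefixpoint of the monotone map $\gamma:A\to A$. Hence $\gamma(e)=e$ in $A$.

*For every part $\delta$, either $\delta$ or $\neg\delta$ is admissible.* This follows by induction on the generation of admissible schemes. A subscheme of a positive uniform scheme is uniform, and all its occurrences of $x$ have the same sign. A subscheme of $\alpha(\beta)$ is either a subscheme of $\beta$ or of the form $\alpha'(\beta)$ with $\alpha'$ a subscheme of $\alpha$. Disjunction and conjunction are immediate.

A set $\Sigma$ of formulas is *closed* if it is finite, is closed under subformulas, and contains $\delta(e)$ for every part $\delta$ of every fixpoint formula $e\in\Sigma$. Every finite set extends to a closed set: first add all subformulas, then add the formulas $\delta(e)$. The second step introduces no new fixpoint subformulas.

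## 4. Approximating fixpoints

**Lemma 2 (shift).** *Let $\Sigma$ be closed, and let $h$ be an endomorphism of $A$ that fixes every member of $\Sigma$. Then there is an endomorphism $h^+$ of $A$ that also fixes every member of $\Sigma$ and satisfies*
$$h^+(\heartsuit\vec c\,)=\heartsuit(h\vec c\,)\qquad\text{for all }\heartsuit\in\Lambda\text{ and all }\vec c\text{ in }A.$$

*Proof.* Define a map $g$ from formulas to $A$ by letting it commute with the Boolean connectives and putting
$$g(\heartsuit\vec\psi)=\heartsuit(h[\vec\psi]),\qquad\qquad g(e)=g(\gamma(e))\quad\text{for }e=\sharp_\gamma(\vec\varphi).$$
This recursion terminates. Indeed, since $\gamma$ is guarded, $\gamma(e)$ is a Boolean combination of the shorter formulas $\varphi_i$ and of formulas beginning with a modality, on which $g$ is given outright.

Induction along the same recursion gives $g(\psi)=[\psi]$ for $\psi\in\Sigma$. The modal case holds because $h$ fixes the arguments, and the fixpoint case because $[\gamma(e)]=[e]$.

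We show by induction on derivations that $g$ sends every provable formula to $1$. This is clear for tautologies and modus ponens. For the fixpoint axiom it follows from the definition of $g(e)$.

Suppose $\chi\sigma$ is inferred from $\rho\sigma$, where $\rho/\chi\in\mathcal R$. Since $\rho\sigma$ is provable, $\rho$ has value $1$ under $v\mapsto[\sigma v]$. Since $h$ is Boolean, $\rho$ also has value $1$ under $v\mapsto h[\sigma v]$. As $A$ validates $\mathcal R$, so does $\chi$. This value of $\chi$ is $g(\chi\sigma)$.

Suppose $e\to\psi$ is inferred from $\gamma(\psi)\to\psi$. Then $[e]\le[\psi]$. For any formula $\theta$, guardedness means that $g(\gamma(\theta))$ is computed by evaluating $\gamma$ at $[\theta]$ with two changes: $h$ is applied to the arguments of the outermost modalities, and parameters outside all modalities receive the values $g(\varphi_i)$. The result is monotone in $[\theta]$, because $\gamma$ is positive and $h$ is monotone. Together with the induction hypothesis, this gives
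$$g(e)=g(\gamma(e))\le g(\gamma(\psi))\le g(\psi).$$

Thus $g$ identifies provably equivalent formulas, and $h^+[\psi]=g(\psi)$ is the required endomorphism. ∎

Given a closed set $\Sigma$, let $B$ be the finite subalgebra it generates. For $c\in A$, let $\lceil c\rceil$ be the least element of $B$ above $c$. It is the join of the atoms $a$ of $B$ with $a\wedge c\ne0$. The operation $\lceil\cdot\rceil$ preserves finite joins, and $\lceil b\wedge c\rceil=b\wedge\lceil c\rceil$ for $b\in B$.

In the next lemma, "sufficiently large" means "containing a certain finite set of formulas".

**Lemma 3.** *Let $\delta$ be an admissible scheme with formulas substituted for its parameters. For all sufficiently large closed $\Sigma$,*
$$\delta(\lceil c\rceil)\le\lceil\delta(c)\rceil\qquad\text{for all }c\in A.$$

*Proof.* First let $\delta$ be uniform of depth $k$, and let $\Sigma$ contain its subschemes without $x$, with the parameters substituted. Fix $c$. For each atom $a$ of $B$, choose an ultrafilter $u_a$ of $A$ that contains $a$, and that also contains $c$ if $a\wedge c\neq0$. Then
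$$h(d)=\bigvee\{a\in\operatorname{At}B: d\in u_a\}$$
defines an endomorphism of $A$ that fixes $B$ and sends $c$ to $\lceil c\rceil$.

Put $h_0=h$ and $h_{i+1}=h_i^+$. All these maps fix $B$. For every subscheme $\theta$ of $\delta$ that is uniform of depth $i$, we have
$$h_i(\theta(c))=\theta(\lceil c\rceil).$$
This follows by induction on $\theta$. Subschemes without $x$ lie in $B$, the case $\theta=x$ is the choice of $h$, the Boolean cases are clear, and the modal case is the equation in Lemma 2. Therefore
$$\delta(\lceil c\rceil)=h_k(\delta(c))\le h_k(\lceil\delta(c)\rceil)=\lceil\delta(c)\rceil.$$

For the remaining cases, suppose the inequality holds for admissible $\alpha$ and $\beta$, and let $b\in\Sigma$. Then
$$
\begin{aligned}
\alpha(\lceil c\rceil)\vee\beta(\lceil c\rceil)&\le\lceil\alpha(c)\rceil\vee\lceil\beta(c)\rceil=\lceil\alpha(c)\vee\beta(c)\rceil,\\
b\wedge\alpha(\lceil c\rceil)&\le b\wedge\lceil\alpha(c)\rceil=\lceil b\wedge\alpha(c)\rceil,\\
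\alpha(\beta(\lceil c\rceil))&\le\alpha(\lceil\beta(c)\rceil)\le\lceil\alpha(\beta(c))\rceil.
\end{aligned}
$$
This completes the induction on admissible schemes. ∎

For $e=\sharp_\gamma(\vec\varphi)$, put $e_n=\gamma^n(\bot)$. Then $e_0\le e_1\le\dots\le e$ in $A$.

**Lemma 4.** *Let $\delta$ be a part of a fixpoint formula $e$, and let $a\in A$ be nonzero. Then for some $n$,*
$$a\wedge(\delta(e_n)\leftrightarrow\delta(e))\neq0.$$

*Proof.* Negating $\delta$ does not change the claim, so assume that $\delta$ is admissible. Choose a closed set that contains a representative of $a$ and is large enough for Lemma 3 to apply to both $\gamma$ and $\delta$. As $B$ is finite, $\lceil e_{n+1}\rceil=\lceil e_n\rceil$ for some $n$. Then
$$\gamma(\lceil e_n\rceil)\le\lceil e_{n+1}\rceil=\lceil e_n\rceil,$$
so the induction rule gives $e\le\lceil e_n\rceil$. Consequently
$$\delta(e_n)\le\delta(e)\le\delta(\lceil e_n\rceil)\le\lceil\delta(e_n)\rceil.$$
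If $a\wedge\delta(e_n)\ne0$, we are done, since this element lies below both $\delta(e_n)$ and $\delta(e)$. Otherwise $\lceil\delta(e_n)\rceil\le\neg a$, because $\neg a\in B$. Then $a$ lies below both $\neg\delta(e_n)$ and $\neg\delta(e)$. ∎

## 5. The finite model

Fix a consistent formula and a closed set $\Sigma$ containing it. Let $\Lambda_0$ be the finite set of modalities occurring in $\Sigma$. Define finite subalgebras $B_0\subseteq B_1\subseteq\cdots$ of $A$ as follows: $B_0$ is generated by $\Sigma$, and $B_{j+1}$ is generated by $B_j$ together with all $\heartsuit\vec c$ for $\heartsuit\in\Lambda_0$ and $\vec c$ in $B_j$.

The model will have layers $\operatorname{At}B_j$, each with its successors in the layer below. We close the cycle by identifying layer $0$ with suitably chosen states of the top layer.

**States.** Let $a$ be an atom of $B_0$. Apply Lemma 4 successively to the finitely many pairs $(e,\delta)$, where $e\in\Sigma$ is a fixpoint formula and $\delta$ is a part of $e$. This gives numbers $n=n(a,e,\delta)$ such that
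$$a^*=a\wedge\bigwedge_{e,\delta}\big(\delta(e_n)\leftrightarrow\delta(e)\big)\ne0.$$
Choose $K\ge1$ bounding the modal depth of all these expressions $\delta(e_n)$, for all $a$, where the parameters of $e$ count as having depth $0$. Then $a^*\in B_K$. Choose an atom $r(a)$ of $B_K$ below $a^*$.

Let $X$ be the disjoint union of $\operatorname{At}B_1,\dots,\operatorname{At}B_K$, with inclusions $i_1,\dots,i_K$. Put
$$i_0=i_K\circ r:\operatorname{At}B_0\to X.$$
For $0\le j\le K$, define a Boolean homomorphism $\pi_j:\mathcal PX\to B_j$ by
$$\pi_j(Y)=\bigvee\{d\in\operatorname{At}B_j: i_j(d)\in Y\}.$$
A set $Y\subseteq X$ is determined by $\pi_1(Y),\dots,\pi_K(Y)$.

**Transitions.** Let $1\le j\le K$ and $d\in\operatorname{At}B_j$. For each $\heartsuit\in\Lambda_0$ and each tuple $\vec c$ in $B_{j-1}$, the atom $d$ lies below either $\heartsuit\vec c$ or its negation. The conjunction of these finitely many literals is above $d$, and so is consistent. Lemma 1 gives $t\in T(\operatorname{At}B_{j-1})$ such that, for all these $\heartsuit$ and $\vec c$,
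$$t\in[\![\heartsuit]\!](\hat c_1,\dots,\hat c_m)\iff d\le\heartsuit(c_1,\dots,c_m).$$
Put $\xi(i_j(d))=(Ti_{j-1})(t)$. This defines a finite coalgebra $(X,\xi)$. By naturality,
$$\pi_j(\heartsuit\vec Y)=\heartsuit(\pi_{j-1}\vec Y)\qquad(1\le j\le K,\ \heartsuit\in\Lambda_0).\tag{1}$$

For $b\in B_0$, let $\|b\|\subseteq X$ consist of the atoms below $b$ in every layer. Then $\pi_j\|b\|=b$ for all $0\le j\le K$; for $j=0$ this uses $r(a)\le a$. The map $\|\cdot\|$ preserves Boolean operations. By (1), it also preserves each application of a modality from $\Lambda_0$ whose arguments and value lie in $B_0$.

**Lemma 5 (truth).** *For every $\psi\in\Sigma$, we have $[\![\psi]\!]=\|\psi\|$.*

*Proof.* We use induction on $\psi$. By the preservation properties just noted, only the case $e=\sharp_\gamma(\vec\varphi)$ needs an argument. The induction hypothesis gives $[\![\varphi_i]\!]=\|\varphi_i\|$.

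Put $E=\|e\|$ and $Y=[\![e]\!]$. For each part $\delta$ of $e$, the formula $\delta(e)$ lies in $\Sigma$. The same preservation properties therefore give $\delta(E)=\|\delta(e)\|$, by induction on $\delta$. In particular $\gamma(E)=E$. Since $Y$ is the least fixpoint of $\gamma$,
$$[\![e_n]\!]\subseteq Y\subseteq E\qquad\text{for all }n.\tag{2}$$

We prove the following by induction on $j=0,\dots,K$:
$$\pi_j(\delta(Y))=\delta(e)\qquad\text{for every part }\delta\text{ of }e.\tag{3}$$
Taking $\delta=\gamma$ will then give $\pi_j(Y)=e$ for all $j$, that is, $Y=E$.

*Base case.* Suppose $\theta$ is built from the $\varphi_i$ using Boolean connectives and at most $l\le K$ nested modalities from $\Lambda_0$. Induction on $\theta$, using (1), gives $\pi_l[\![\theta]\!]=\theta$.

Now fix a part $\delta$ and an atom $a$ of $B_0$, and let $n=n(a,e,\delta)$. By the choice of $K$,
$$\pi_K\big(\delta([\![e_n]\!])\big)=\delta(e_n),\qquad\text{while}\qquad \pi_K(\delta(E))=\delta(e).$$
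Since $r(a)\le(\delta(e_n)\leftrightarrow\delta(e))$, the state $i_0(a)=i_K(r(a))$ belongs to both or to neither of $\delta([\![e_n]\!])$ and $\delta(E)$. The map $\delta$ is monotone or antitone, so by (2) the set $\delta(Y)$ lies between these two sets. Hence $i_0(a)\in\delta(Y)$ if and only if $i_0(a)\in\delta(E)$. This holds for every $a$, so $\pi_0(\delta(Y))=\pi_0(\delta(E))=\delta(e)$.

*Step from $j-1$ to $j$.* Equation (3) holds for parameters. It holds for parts beginning with a modality, by (1) and the case $j-1$. It therefore holds for their Boolean combinations, which include $\gamma$ because $\gamma$ is guarded. Since $\gamma(Y)=Y$ and $\gamma(e)=e$, it then holds for $x$. Every part is a Boolean combination of $x$, parameters, and parts beginning with a modality, so (3) holds for all parts. ∎

**Proof of the Theorem.** The given consistent formula $\varphi$ is a nonzero element of $B_0$. By Lemma 5, its truth set in the finite coalgebra $(X,\xi)$ is $\|\varphi\|$, which is nonempty. ∎

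## 6. Complements

Nothing in this section is needed for the theorem.

**Global assumptions.** Add a finite set $\Theta$ of formulas as extra axioms, and require all closed sets to contain $\Theta$. The only new case in Lemma 2 is an axiom $\theta\in\Theta$, and there $g(\theta)=[\theta]=1$. Lemma 5 makes every member of $\Theta$ true throughout the model. So the same proof gives completeness for global consequence from finitely many assumptions, again over finite coalgebras.

**Non-monotone arguments.** The conditional logics discussed in [17] have a modality that is monotone only in its second argument. To cover them, strengthen "positive" to require that $x$ occur only in monotone argument places. Lemma 1 gives congruence in all places and monotonicity in the monotone ones. The proof uses nothing more.

**Admissibility cannot be dropped.** Take $TX=\{0,1\}\times X$, with an atom $q$ and the next-time modality $\bigcirc$. Let $\mathcal R$ be any set of one-step sound rules. Let $\Gamma$ consist of the single positive, guarded, parameter-free scheme
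$$\gamma(x)=(\neg q\vee\bigcirc x)\wedge(\bigcirc q\vee\bigcirc\bigcirc x),$$
and put $e=\sharp_\gamma$. Then $\neg(e\wedge\bigcirc e)$ is valid but not provable.

For validity, write $s'$ for the successor of a state $s$. Let $O$ be the set of states from which $q$ is first reached after an odd number of steps. No two consecutive states lie in $O$. Suppose $s\in\gamma(O)$. If $q$ held at $s$, then $s'\in O$, so $q$ would fail at $s'$, forcing $s''\in O$, which is impossible. Thus $q$ fails at $s$, and either $q$ holds at $s'$ or $s''\in O$. In both cases $s\in O$. Hence $\gamma(O)\subseteq O$, so $[\![e]\!]\subseteq O$, and validity follows.

For unprovability, consider the coalgebra of streams $\{0,1\}^\omega$, where $q$ says that the first letter is $1$. Let $C$ be a clopen set with $\gamma(C)\subseteq C$. Then $C$ contains every stream beginning with $01$, and contains $00w$ whenever it contains $w$. Being closed, it contains $0^\omega$. It also contains $s$ whenever it contains $s'$ and $s''$. So it contains every eventually zero stream, and is therefore the whole space.

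Now interpret $e$ as the whole space. Every formula then denotes a clopen set. The axioms and rules, including the induction rule, are sound for this interpretation, in which $e\wedge\bigcirc e$ is true everywhere. Hence $\neg(e\wedge\bigcirc e)$ is not provable.

By contrast, Kozen's axiomatization of the full linear-time $\mu$-calculus is complete [6, 8]. Completeness of a full $\mu$-calculus therefore need not pass to its flat fragments.

## References

1. R. Alur, T. Henzinger, O. Kupferman. Alternating-time temporal logic. *J. ACM* 49 (2002), 672–713.
2. N. Bezhanishvili, A. Kurz. Free modal algebras: a coalgebraic perspective. *CALCO 2007*, LNCS 4624.
3. C. Cîrstea, C. Kupke, D. Pattinson. EXPTIME tableaux for the coalgebraic μ-calculus. *Log. Methods Comput. Sci.* 7(3) (2011).
4. E. A. Emerson, J. Halpern. Decision procedures and expressiveness in the temporal logic of branching time. *J. Comput. System Sci.* 30 (1985), 1–24.
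5. S. Enqvist. Flat modal fixpoint logics with the converse modality. arXiv:1710.04628 (2017).
6. S. Enqvist, F. Seifan, Y. Venema. Completeness for μ-calculi: a coalgebraic approach. *Ann. Pure Appl. Logic* 170 (2019), 578–641.
7. S. Ghilardi. An algebraic theory of normal forms. *Ann. Pure Appl. Logic* 71 (1995), 189–245.
8. R. Kaivola. Axiomatising linear time mu-calculus. *CONCUR 1995*, LNCS 962.
9. D. Kozen. Results on the propositional μ-calculus. *Theoret. Comput. Sci.* 27 (1983), 333–354.
10. D. Kozen, R. Parikh. An elementary proof of the completeness of PDL. *Theoret. Comput. Sci.* 14 (1981), 113–118.
11. O. Kupferman, U. Sattler, M. Vardi. The complexity of the graded μ-calculus. *CADE 2002*, LNCS 2392, 423–437.
12. D. Pattinson. Coalgebraic modal logic: soundness, completeness and decidability of local consequence. *Theoret. Comput. Sci.* 309 (2003), 177–193.
13. L. Santocanale. Completions of μ-algebras. *Ann. Pure Appl. Logic* 154 (2008), 27–50.
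14. L. Santocanale, Y. Venema. Completeness for flat modal fixpoint logics. *Ann. Pure Appl. Logic* 162 (2010), 55–82. arXiv:0812.2390.
15. L. Schröder. A finite model construction for coalgebraic modal logic. *J. Log. Algebr. Program.* 73 (2007), 97–110.
16. L. Schröder, Y. Venema. Flat coalgebraic fixed point logics. *CONCUR 2010*, LNCS 6269, 524–538.
17. L. Schröder, Y. Venema. Completeness of flat coalgebraic fixpoint logics. *ACM Trans. Comput. Log.* 19(1) (2018), Article 4. arXiv:1004.2717.
18. K. Tamura. Tableau consequence under positive contexts: a reconstruction of Walukiewicz's completeness proof. arXiv:2611.30009 (2026).
19. I. Walukiewicz. Completeness of Kozen's axiomatisation of the propositional μ-calculus. *Inf. Comput.* 157 (2000), 142–182.
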